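\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\red}{\twoheadrightarrow}
\newcommand{\eqb}{=_{\beta}}
\newcommand{\eqe}{=_{\beta\eta}}
\newcommand{\tr}[2]{#1\langle #2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\patch}{\mathsf{patch}}
\newcommand{\call}{\mathsf{call}}
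\newcommand{\run}{\mathsf{run}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\One}{\mathbf{1}}

\begin{document}

\title{Recursors for inductive types in pure System F}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inductive data can be encoded in System F so that the rules of iteration hold. For the known encodings, the rules of primitive recursion hold only on closed values: the predecessor of the successor of a variable is not that variable. Whether some other encoding avoids this defect is an old question, and Sp{\l}awski and Urzyczyn conjectured that recursors cannot be defined.

We settle the question for G\"odel's System T. Its recursor is definable in pure System F under $\beta\eta$-reduction, on open terms and with a constant number of steps per rule. The same holds for every strictly positive signature of constructors. The encoding makes the change of carrier in the uniformity principle an explicit argument. Our type of numerals has two quantifiers and we show that one is not enough. We also show that no type has such a predecessor under $\beta$ alone, which proves the conjecture for $\beta$-reduction.
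\end{abstract}

\section*{Introduction}

Inductive types are the usual way of presenting finite data in type theories and proof assistants. They come with two elimination schemes. An \emph{iterator} computes on a datum from the results on its immediate components. A \emph{recursor} also has access to the components themselves. For natural numbers, the recursor is that of G\"odel's System T:
\[
\rec(a,g,0)\to a,\qquad \rec(a,g,\mathsf{S}\,n)\to g\;n\;\rec(a,g,n).
\]

Polymorphism makes iterators definable \cite{BB,GLT}. One can then program a recursor by rebuilding the argument during the iteration, but its second rule holds only when $n$ is a closed numeral. Girard points this out as a defect of System F \cite[Section 11.5]{GLT}. In particular, the predecessor takes its argument apart completely in order to remove one constructor, and the equation $\pred(\suc\,x)=x$ fails for a variable $x$.

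We ask whether the defect belongs to System F or only to the encodings that have been tried. The answer depends on $\eta$. With $\beta\eta$-reduction, the type
\[
\forall Y.\,\bigl(Y\to(\forall X.\,(X\to Y)\to(Y\to X)\to Y)\to Y\bigr)\to Y\to Y
\]
carries a zero, a successor and a recursor that satisfy the two rules above for arbitrary terms $a$, $g$ and $n$. With $\beta$ alone, no type does.

The construction resembles an idea in Galal's work on fixpoint operators \cite{Galal}. The uniformity principle compares the values of an operator on two carriers connected by a map, and it is traditionally a property of the operator \cite{SP}. Galal turns it into structure: each change of carrier comes with its own datum, subject to a unit law and a composition law. The usual predecessor also depends on uniformity, and it fails on a variable because a variable has no such property. We therefore place the change of carrier in the type. A successor asks its algebra for a new carrier, and evaluates the preceding numeral in the algebra transported to that carrier. If the algebra answers with the identity, the unit law gives iteration. If it answers with a proper retraction, the composition law gives the predecessor.

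\subsection*{Related works}

Parigot proved that the predecessor on Church numerals needs linear time \cite{Parigot89}, and obtained numerals with a constant-time predecessor by using recursive types \cite{Parigot92}. Mendler \cite{Mendler} and Geuvers \cite{Geuvers} added recursors to the polymorphic calculus as primitives. Firsov, Blair and Stump derived them in Cedille \cite{FBS}, a dependent type theory with casts that erase to the identity. All of these positive results extend the type system.

The closest work is that of Sp{\l}awski and Urzyczyn \cite{SU}. They classify the extensions of System F by positive fixpoint types, up to $\beta\eta$-interpretability, into systems with iterators and systems with recursors. The second class contains a calculus with operations $\mathsf{Fold}$ and $\mathsf{Unfold}$ whose composite reduces to the identity. They prove that this calculus cannot be defined in System F by $\beta$-reductions, by showing that an embedding of types cannot decrease depth, and they conjecture the same for recursors. To our knowledge, the definability of the recursor of System T has remained open both for $\beta$ and for $\beta\eta$. Our negative result for $\beta$ takes from \cite{SU} the idea of measuring the depth of types.

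The action of a type on a pair of opposite maps, which we use to transport algebras, is standard \cite{BFSS}. So is the fact that this action preserves retractions, which underlies the solution of mixed variance domain equations \cite{SmythPlotkin}.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:iter} recalls the standard encoding and defines what it means to implement a recursor.
\item Section \ref{sec:unif} introduces changes of carrier and states the main theorem.
\item Sections \ref{sec:nat} and \ref{sec:sig} construct the recursors, first for natural numbers and then for all strictly positive signatures.
\item Section \ref{sec:lower} proves that the second quantifier and the $\eta$-rules are both necessary.
\item Section \ref{sec:ex} gives examples.
\end{itemize}

\section{Iterators in System F}\label{sec:iter}

We work in Church-style System F, whose types are $X$, $A\to B$ and $\forall X.A$. The $\beta$-rules and the $\eta$-rules each have a term version and a type version. The $\eta$-rules are $\lambda v.\,t\,v\to t$ and $\Lambda X.\,t\,X\to t$, where the bound variable is not free in $t$. We write $\red$ for $\beta\eta$-reduction in any number of steps. On typed terms, $\beta$ and $\beta\eta$ are confluent and strongly normalizing. We omit type annotations that the context determines.

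Let $\One=\forall X.X\to X$, with its inhabitant $\star$, and let $\Bool=\forall X.X\to X\to X$, with $\true$ and $\false$. We also use
\[
X+X=\forall Z.\,(X\to Z)\to(X\to Z)\to Z,
\]
its injections $\inl,\inr:X\to X+X$, and the codiagonal $\nabla=\lambda w.\,w\,X\,\id\,\id$. For every $u:X$ we have $\nabla(\inl\,u)\red u$ and $\nabla(\inr\,u)\red u$.

A \emph{position} $\Theta$ is a list of type variables and typed term variables. We write $\Theta\Rightarrow C$, $\lambda\Theta.\,t$ and $t\,\Theta$ for the corresponding iterated type, abstraction and application.

\begin{definition}
A \emph{strictly positive signature} $\Sigma$ is a finite list of constructors $c$, each with a list $\vec T_c=T_{c,1},\dots,T_{c,n_c}$ of types in a variable $\alpha$. Each $T_{c,l}$ is either \emph{constant}, meaning that $\alpha$ is not free in it, or \emph{recursive}, meaning that it is $\Theta\Rightarrow\alpha$ with $\alpha$ not free in $\Theta$.
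\end{definition}

We write $T(C)$ for $T[C/\alpha]$. If $\varphi$ turns terms of type $C$ into terms of type $C'$ and $t:T(C)$, we define $T(\varphi)(t):T(C')$ by
\[
T(\varphi)(t)=\begin{cases}t&\text{if $T$ is constant,}\\ \lambda\Theta.\,\varphi(t\,\Theta)&\text{if }T=\Theta\Rightarrow\alpha,\end{cases}
\]
and extend this notation to lists componentwise. A \emph{term former} is a term with designated free variables, which we instantiate by substitution.

\begin{definition}\label{def:impl}
An \emph{implementation} of $\Sigma$ consists of
\begin{itemize}
\item a type $\mu$;
\item for each $c$, a term former $c(\vec t\,):\mu$ with $\vec t:\vec T_c(\mu)$;
\item for each type $A$, a term former $\rec_A(\vec g,m):A$ with $m:\mu$ and $g_c:\vec T_c(\mu)\to\vec T_c(A)\to A$;
\end{itemize}
such that, for all terms $\vec g$ and $\vec t$, open or closed,
\begin{equation}\tag{$\mathbf{rec}$}\label{eq:rec}
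\rec_A(\vec g,c(\vec t\,))\ \red\ g_c\;\vec t\;\;\vec T_c(\rec_A(\vec g,-))(\vec t\,).
\end{equation}
\end{definition}

The signature of natural numbers has one constructor without arguments and one with the argument $\alpha$. For this signature, \eqref{eq:rec} is the pair of rules of System T. Our negative results already hold for the following weaker notion.

\begin{definition}
A \emph{$\beta\eta$-predecessor structure} on a closed type $N$ consists of closed terms $Z:N$, $S,P:N\to N$ and $D:N\to\Bool$ such that, for a variable $x:N$,
\[
P(S\,x)\eqe x,\quad D\,Z\eqe\true,\quad D(S\,x)\eqe\false .
\]
A \emph{$\beta$-predecessor structure} is defined in the same way with $\eqb$.
\end{definition}

A recursor for natural numbers gives such a structure, with
\[
P\,m=\rec(Z,\lambda p\,r.\,p,m),\quad D\,m=\rec(\true,\lambda p\,r.\,\false,m).
\]
If the rules of the recursor hold up to $\eqb$, the result is a $\beta$-predecessor structure.

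The standard type of numerals is $C=\forall Y.(Y\to Y)\to Y\to Y$, and its iterator is application. Its predecessor iterates the map $s:\langle p,q\rangle\mapsto\langle q,\suc\,q\rangle$ on pairs and takes the first component. Thus $\pred(\suc\,n)$ reduces to
\[
\mathsf{snd}\,(n\;(C\times C)\;s\;\langle 0,0\rangle).
\]
The map $\mathsf{snd}$ carries $s$ to $\suc$. A closed numeral is uniform with respect to such maps, so for closed $n$ this term equals $n\,C\,\suc\,0$, and hence $n$. When $n$ is a variable the computation stops, because $n$ has been instantiated at the wrong carrier.

\section{Uniformity as data}\label{sec:unif}

\begin{definition}
A \emph{change of carrier} from $X$ to $Y$ is a pair of terms $i:X\to Y$ and $j:Y\to X$. It is a \emph{retraction} if $j(i\,u)\red u$ for a fresh variable $u$.
\end{definition}

Let $G$ be a type with a distinguished variable $\gamma$, and write $G(X)$ for $G[X/\gamma]$. A change of carrier acts on $G$ as follows.

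\begin{definition}
The \emph{transport} $\tr G{i,j}(t):G(Y)$ of a term $t:G(X)$ is $t$ itself if $\gamma$ is not free in $G$. Otherwise:
\begin{align*}
\tr\gamma{i,j}(t)&=i\,t,\\
\tr{(G\to H)}{i,j}(t)&=\lambda v.\,\tr H{i,j}\bigl(t\;\tr G{j,i}(v)\bigr),\\
\tr{(\forall Z.G)}{i,j}(t)&=\Lambda Z.\,\tr G{i,j}(t\,Z).
\end{align*}
\end{definition}

Transport commutes with the substitution of terms and with the substitution of types for variables other than $\gamma$. A reduction of $t$ induces a reduction of $\tr G{i,j}(t)$. The next lemma, proved in the appendix, gives the unit law and the one instance of the composition law that we need.

\begin{lemma}\label{lem:transport}
For every $G$ and every $t:G(X)$:
\begin{enumerate}
\item $\tr G{\id,\id}(t)\red t$;
\item if $(i,j)$ is a retraction, then $\tr G{j,i}(\tr G{i,j}(t))\red t$.
\end{enumerate}
\end{lemma}

The retraction $(\inr,\nabla)$ from $X$ to $X+X$ does not use the left summand. An operation transported along it can therefore be redefined on that summand without losing information.

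\begin{definition}
Let $O=\gamma\to H$, let $s:O(X)$ and let $M:H(X+X)$. We define $\patch(M,s):O(X+X)$ as
\[
\lambda w.\;w\;\,H(X+X)\;\,(\lambda\_.\,M)\;\,(\lambda\_.\,\tr O{\inr,\nabla}(s)\;w).
\]
\end{definition}

\begin{lemma}\label{lem:patch}
For every $x:X$,
\[
\patch(M,s)\,(\inl\,x)\red M\quad\text{and}\quad\tr O{\nabla,\inr}(\patch(M,s))\red s.
\]
\end{lemma}

\begin{proof}
The first reduction is immediate. For the second, put $s'=\tr O{\inr,\nabla}(s)$. Since $\patch(M,s)\,(\inr\,x)\red s'\,(\inr\,x)$, we have
\begin{align*}
&\tr O{\nabla,\inr}(\patch(M,s))\\
&\qquad=\lambda x.\,\tr H{\nabla,\inr}\bigl(\patch(M,s)\,(\inr\,x)\bigr)\\
&\qquad\red\lambda x.\,\tr H{\nabla,\inr}\bigl(s'\,(\inr\,x)\bigr)=\tr O{\nabla,\inr}(s'),
\end{align*}
and this reduces to $s$ by Lemma \ref{lem:transport}.
\end{proof}

The remaining sections prove the following result.

\begin{theorem}\label{thm:main}
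In pure System F:
\begin{enumerate}
\item Every strictly positive signature $\Sigma$ has an implementation. The number of steps in \eqref{eq:rec} is bounded by a constant that depends only on $\Sigma$.
\item The natural numbers have an implementation on a closed type with two quantifiers.
\item No closed type with a single quantifier has a $\beta\eta$-predecessor structure.
\item No closed type has a $\beta$-predecessor structure.
\end{enumerate}
\end{theorem}

\section{A recursor for natural numbers}\label{sec:nat}

We define
\begin{align*}
K(Y)&=\forall X.\,(X\to Y)\to(Y\to X)\to Y,\\
O(Y)&=Y\to K(Y)\to Y,\\
\Nat&=\forall Y.\,O(Y)\to Y\to Y.
\end{align*}
In the standard encoding, a successor operation receives the value of the preceding numeral. Here it receives the base point and a term of type $K(Y)$, which computes that value once a change of carrier is supplied. The constructors are
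\begin{align*}
\zero&=\Lambda Y.\lambda s^{O(Y)}.\lambda z^Y.\;z,\\
\suc(n)&=\Lambda Y.\lambda s^{O(Y)}.\lambda z^Y.\;s\;z\;\kappa,\\
\kappa&=\Lambda X.\lambda i^{X\to Y}.\lambda j^{Y\to X}.\;i\,\bigl(n\;X\;\tr O{j,i}(s)\;(j\,z)\bigr).
\end{align*}
The term $\tr O{j,i}(s)$ has type $O(X)$, so $\kappa$ has type $K(Y)$.

To iterate a function $f:A\to A$ from $a:A$, we always supply the identity:
\[
\iter_A(a,f,m)=m\;A\;\hat s\;a,\qquad \hat s=\lambda y.\lambda k.\;f\,(k\;A\;\id\;\id).
\]

\begin{lemma}\label{lem:natit}
We have $\iter_A(a,f,\zero)\red a$ and
\[
\iter_A(a,f,\suc(n))\red f\;\iter_A(a,f,n).
\]
\end{lemma}

\begin{proof}
The first rule is immediate. By $\beta$-steps, $\iter_A(a,f,\suc(n))$ reduces to
\[
f\,\bigl(\id\,(n\;A\;\tr O{\id,\id}(\hat s)\;(\id\,a))\bigr),
\]
which reduces to $f\,(n\,A\,\hat s\,a)$ by Lemma \ref{lem:transport}.
\end{proof}

To evaluate the predecessor of $m$ at a carrier $X$, we evaluate $m$ at $X+X$. The left summand marks the outermost successor, and to that successor we supply the retraction back to $X$:
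\begin{align*}
\pred(m)&=\Lambda X.\lambda s^{O(X)}.\lambda z^X.\;\nabla\bigl(m\;(X+X)\;\tilde s\;(\inl\,z)\bigr),\\
\tilde s&=\patch(\lambda k.\;k\;X\;\inr\;\nabla,\ s).
\end{align*}

\begin{proposition}\label{prop:pred}
For every term $n:\Nat$, we have $\pred(\suc(n))\red n$. Moreover, $\pred(\zero)\red\zero$.
\end{proposition}

\begin{proof}
Let $\kappa'$ be the instance of $\kappa$ at the carrier $X+X$, the operation $\tilde s$ and the base point $\inl\,z$. Using both parts of Lemma \ref{lem:patch}, we get
\begin{align*}
&\pred(\suc(n))\\
&\ \red\Lambda X.\lambda s\,z.\;\nabla\bigl(\tilde s\;(\inl\,z)\;\kappa'\bigr)\\
&\ \red\Lambda X.\lambda s\,z.\;\nabla\bigl(\kappa'\;X\;\inr\;\nabla\bigr)\\
&\ \red\Lambda X.\lambda s\,z.\;\nabla\bigl(\inr\,(n\;X\;\tr O{\nabla,\inr}(\tilde s)\;(\nabla(\inl\,z)))\bigr)\\
&\ \red\Lambda X.\lambda s\,z.\;n\;X\;s\;z\ \red\ n .
\end{align*}
Finally, $\pred(\zero)\red\Lambda X.\lambda s\,z.\,\nabla(\inl\,z)\red\zero$.
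\end{proof}

The recursor is an iteration at type $\Nat\to A$, to which the numeral is passed a second time:
\begin{align*}
\rec_A(a,g,m)&=\iter_{\Nat\to A}(\lambda\_.\,a,\,F,\,m)\;m,\\
F&=\lambda r.\lambda m'.\;g\;\pred(m')\;(r\;\pred(m')).
\end{align*}
Put $r_n=\iter_{\Nat\to A}(\lambda\_.\,a,F,n)$. Lemma \ref{lem:natit} and Proposition \ref{prop:pred} give $\rec_A(a,g,\zero)\red a$ and
\[
\rec_A(a,g,\suc(n))\red F\;r_n\;\suc(n)\red g\;n\;(r_n\;n).
\]
The term $r_n\,n$ is $\rec_A(a,g,n)$, so part 2 of Theorem \ref{thm:main} is proved.

\section{Strictly positive signatures}\label{sec:sig}

We now fix a signature $\Sigma$. Since it may have no constant constructor, we separate the result type $R$ from the carrier $Y$:
\begin{align*}
K(Y)&=\forall X.\,(X\to Y)\to(Y\to X)\to R,\\
O_c(Y)&=Y\to\vec T_c(K(Y))\to R,\\
\mu&=\forall R.\forall Y.\;\vec O(Y)\to Y\to R.
\end{align*}
Here $\vec O$ is the list of all the $O_c$, and transport acts on $Y$ only. In the scope of $\vec s:\vec O(Y)$ and $y:Y$, a term $t:\mu$ gives the term
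\[
\call(t)=\Lambda X.\lambda i^{X\to Y}.\lambda j^{Y\to X}.\;t\;R\;X\;\tr{\vec O}{j,i}(\vec s\,)\;(j\,y)
\]
of type $K(Y)$. The constructors are
\[
c(\vec t\,)=\Lambda R.\Lambda Y.\lambda\vec s.\lambda y.\;s_c\;y\;\,\vec T_c(\call)(\vec t\,).
\]

Given terms $f_c:\vec T_c(A)\to A$, put $\run(k)=k\;\One\;\id\;\id$ and
\[
\iter_A(\vec f,m)=m\;A\;\One\;\vec e\;\star,\quad e_c=\lambda y.\lambda\vec k.\;f_c\;\vec T_c(\run)(\vec k).
\]

\begin{lemma}\label{lem:it}
$\iter_A(\vec f,c(\vec t\,))\red f_c\;\,\vec T_c(\iter_A(\vec f,-))(\vec t\,)$.
\end{lemma}

\begin{proof}
By $\beta$-steps, the left side reduces to $f_c$ applied to one argument for each $l$. This argument is $t_l$ if $T_{c,l}$ is constant. If $T_{c,l}=\Theta\Rightarrow\alpha$, it is
\[
\lambda\Theta.\;t_l\,\Theta\;A\;\One\;\tr{\vec O}{\id,\id}(\vec e\,)\;(\id\,\star),
\]
which reduces to $\lambda\Theta.\,\iter_A(\vec f,t_l\,\Theta)$ by Lemma \ref{lem:transport}.
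\end{proof}

For each recursive argument $T_{c,l}=\Theta\Rightarrow\alpha$, we define a destructor $d_{c,l}(m):T_{c,l}(\mu)$ by
\[
d_{c,l}(m)=\lambda\Theta.\Lambda R.\Lambda X.\lambda\vec s.\lambda x.\;m\;R\;(X+X)\;\vec p\;(\inl\,x),
\]
where
\begin{align*}
p_c&=\patch(\lambda\vec k.\;k_l\,\Theta\;X\;\inr\;\nabla,\ s_c),\\
p_{c'}&=\tr{O_{c'}}{\inr,\nabla}(s_{c'})\qquad\text{for }c'\neq c.
\end{align*}

\begin{proposition}\label{prop:destr}
$d_{c,l}(c(\vec t\,))\red t_l$.
\end{proposition}

\begin{proof}
We have $\tr{\vec O}{\nabla,\inr}(\vec p\,)\red\vec s$, by Lemma \ref{lem:patch} for the component $c$ and by Lemma \ref{lem:transport} for the others. Under the binders of $d_{c,l}$, and with $\call$ taken at $\vec p$ and $\inl\,x$,
\begin{align*}
&c(\vec t\,)\;R\;(X+X)\;\vec p\;(\inl\,x)\\
&\qquad\red p_c\;(\inl\,x)\;\,\vec T_c(\call)(\vec t\,)\\
&\qquad\red\call(t_l\,\Theta)\;X\;\inr\;\nabla\\
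&\qquad\red t_l\,\Theta\;R\;X\;\tr{\vec O}{\nabla,\inr}(\vec p\,)\;(\nabla(\inl\,x))\\
&\qquad\red t_l\,\Theta\;R\;X\;\vec s\;x .
\end{align*}
The binders then disappear by $\eta$-steps.
\end{proof}

We can now define the recursor:
\[
\rec_A(\vec g,m)=\iter_{\mu\to A}(\vec f,m)\;m,\qquad f_c=\lambda\vec r.\lambda m'.\;g_c\;\vec u\;\vec v.
\]
If $T_{c,l}$ is constant, we take $u_l=v_l=r_l$. If $T_{c,l}=\Theta\Rightarrow\alpha$, we take
\[
u_l=d_{c,l}(m'),\qquad v_l=\lambda\Theta.\;r_l\,\Theta\;(d_{c,l}(m')\,\Theta).
\]

By Lemma \ref{lem:it}, $\rec_A(\vec g,c(\vec t\,))$ reduces to the instance of $g_c\,\vec u\,\vec v$ in which $m'=c(\vec t\,)$ and $\vec r=\vec T_c(\iter_{\mu\to A}(\vec f,-))(\vec t\,)$. For a constant argument, $u_l$ and $v_l$ are then $t_l$. For a recursive argument, Proposition \ref{prop:destr} gives $u_l\red t_l$ and
\[
v_l\red\lambda\Theta.\;\iter_{\mu\to A}(\vec f,t_l\,\Theta)\;(t_l\,\Theta)=\lambda\Theta.\;\rec_A(\vec g,t_l\,\Theta).
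\]
This proves \eqref{eq:rec}. In particular, the rule holds when $\vec g$, $\vec t$ and $A$ are variables. Every other case is a substitution instance of that one, with the same number of steps. This proves part 1 of Theorem \ref{thm:main}.

\begin{remark}
The bound counts $\beta\eta$-steps. It says nothing about the running time of an evaluator that does not contract $\eta$-redexes.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{One quantifier}

A closed type with a single quantifier has the form $N=\forall X.\sigma(X)$, where $\sigma$ has no quantifier. Church numerals are an example. We show that a predecessor structure on such a type can be made simply typed, and then use finite models. The two lemmas below are proved in the appendix.

Fix a variable $x:N$ and a closed term $W:N$. An \emph{$(x,W)$-step} replaces one subterm $x\,T$, where $T$ is not a type variable, by $W\,T$.

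\begin{lemma}\label{lem:simple}
Let $M:\sigma(Y)$ have no free variables other than $Y$ and $x$. Then $M$ reduces by $\beta$-steps and $(x,W)$-steps to a term $s[x\,Y/u]$, where $u:\sigma(Y)\vdash s:\sigma(Y)$ is simply typed over the base type $Y$.
\end{lemma}

\begin{lemma}\label{lem:irrelevant}
Suppose that every occurrence in $M$ of a variable $x':N$ is applied to a type that is not a variable. Let $E$ be $x\,Y$ or $\false$. If $M[x/x']\eqe E$, then $M\eqe E$.
\end{lemma}

\begin{proposition}
The type $N$ has no $\beta\eta$-predecessor structure.
\end{proposition}

\begin{proof}
Suppose that $Z,S,P,D$ is one. We first simplify $S$. Consider the following property of a term $M:\sigma(Y)$:
\[
P\,(\Lambda Y.M)\,Y\eqe x\,Y\quad\text{and}\quad D\,(\Lambda Y.M)\eqe\false .
\]
It holds for $M=S\,x\,Y$ and it is preserved by $\beta$-steps. It is also preserved by an $(x,Z)$-step: rename the affected occurrence to $x'$, apply Lemma \ref{lem:irrelevant} to both equations, and substitute $Z$ for $x'$. Lemma \ref{lem:simple} therefore gives a simply typed $s$ such that $S'=\lambda x.\Lambda Y.\,s[x\,Y/u]$ satisfies
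\[
P(S'x)\eqe x\quad\text{and}\quad D(S'x)\eqe\false .
\]

We next simplify $P$. Consider the property $M[S'x/y]\eqe x\,Y$ of a term $M$ with a free variable $y:N$. It holds for $M=P\,y\,Y$ and it is preserved by $\beta$-steps. Suppose that a $(y,S'Z)$-step replaces an occurrence of $y\,T$. Let $M'$ be $M$ with that occurrence replaced by $s[T/Y][x'\,T/u]$, and let $M''=M'[S'x/y]$. Then
\[
M''[x/x']\eqb M[S'x/y]\eqe x\,Y,
\]
so $M''\eqe x\,Y$ by Lemma \ref{lem:irrelevant}. Substituting $Z$ for $x'$ shows that the step preserves the property.

Lemma \ref{lem:simple} now gives a simply typed term $v:\sigma(Y)\vdash p:\sigma(Y)$ such that $p[s/v][x\,Y/u]\eqe x\,Y$. Substituting $x\,Y$ for $u$ in a simply typed term creates no redex, so $p[s/v]\eqe u$.

In the full type hierarchy over a finite set, $s$ and $p$ denote maps from a finite set to itself, and $p$ is a left inverse of $s$. Hence it is also a right inverse. Simply typed terms with the same denotation in all these hierarchies are $\beta\eta$-equal \cite{Statman}, so $s[p/u]\eqe v$. It follows that
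\[
Z\eqe\Lambda Y.\,Z\,Y\eqe S'\bigl(\Lambda Y.\,p[Z\,Y/v]\bigr).
\]
Therefore $D\,Z\eqe\false$, a contradiction.
\end{proof}

\subsection{Conversion without $\eta$}

Translate each term $M$ into an untyped term $|M|$ by erasing annotations and putting $|\Lambda X.M|=\lambda v.|M|$, with $v$ fresh, and $|M\,T|=|M|\,\id$. This translation preserves $\eqb$.

Fix a closed type $N$ and a variable $x$. Let $h$ be the height of the syntax tree of $N$, where a variable has height $0$. We build two interpretations of System F. They agree on all types of height less than $h$, and at $N$ they differ only in whether they contain $x$.

\begin{definition}
A \emph{candidate} is a pair $(\mathcal C,d)$, where $d\in\mathbb N\cup\{-\infty\}$ and $\mathcal C$ is a set of untyped terms that is closed under $\eqb$ and contains every term $x\,u_1\cdots u_k$ with $k\geq1$.
\end{definition}

Let $b\in\{0,-\infty\}$ and let $\rho$ assign candidates to type variables. Give a free occurrence of a variable $X$ in a type $A$ the number of $\rho(X)$, and give a bound occurrence the number $b$. Let $d^b_\rho(A)$ be the maximum, over all variable occurrences in $A$, of this number plus the depth of the occurrence. Put
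\[
E^b_\rho(A)=\begin{cases}\{t\mid t\eqb x\}&\text{if }d^b_\rho(A)<h,\\ \emptyset&\text{otherwise.}\end{cases}
\]
We let $\sem X^b_\rho$ be the set of $\rho(X)$, and define
\begin{align*}
\sem{A\to B}^b_\rho&=\{t\mid\forall u\in\sem A^b_\rho.\ t\,u\in\sem B^b_\rho\}\setminus E^b_\rho(A\to B),\\
\sem{\forall X.A}^b_\rho&=\{t\mid\forall c.\ t\,\id\in\sem A^b_{\rho[X\mapsto c]}\}\setminus E^b_\rho(\forall X.A),
\end{align*}
where $c$ ranges over all candidates. Soundness is proved in the appendix.

\begin{lemma}\label{lem:sound}
Each pair $(\sem A^b_\rho,d^b_\rho(A))$ is a candidate. If $\Gamma\vdash M:A$, and a substitution $\theta$ sends each variable $z:B$ of $\Gamma$ into $\sem B^b_\rho$, then $|M|\theta\in\sem A^b_\rho$.
\end{lemma}

\begin{proposition}
If $S,P:N\to N$ are closed and $P(S\,x)\eqb x$, then $|S|\,x\eqb x$. Consequently, $N$ has no $\beta$-predecessor structure.
\end{proposition}

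\begin{proof}
Let $A$ have height less than $h$. Its bound occurrences contribute less than $h$ to $d^b_\rho(A)$ for both values of $b$, so $E^0_\rho(A)=E^{-\infty}_\rho(A)$. By induction on $A$, we get $\sem A^0_\rho=\sem A^{-\infty}_\rho$ for all $\rho$.

This applies to the immediate subterms of $N$. Since $N$ is closed, $d^0(N)=h$ and $d^{-\infty}(N)=-\infty$. Hence
\[
\sem N^{-\infty}=\sem N^0\setminus\{t\mid t\eqb x\}.
\]
Moreover $x\in\sem N^0$, because every term $x\,u$ belongs to every candidate.

Lemma \ref{lem:sound} for $b=0$ gives $|S|\,x\in\sem N^0$. If $|S|\,x\not\eqb x$, then $|S|\,x\in\sem N^{-\infty}$. The same lemma for $b=-\infty$ then gives $|P|\,(|S|\,x)\in\sem N^{-\infty}$. This is impossible, since that term is $\beta$-equal to $x$.

In a $\beta$-predecessor structure we would therefore have $|D|\,x\eqb|\false|$. Substituting $|Z|$ for $x$ gives $|\true|\eqb|\false|$, but these are distinct normal forms.
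\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
A calculus with recursors for positive fixpoint types defines the recursor of System T by $\beta$-reduction, at the type $\mu\alpha.\,\forall X.X\to(\alpha\to X)\to X$. By part 4 of Theorem \ref{thm:main}, no such calculus is definable in System F by $\beta$-reductions. This is the conjecture of \cite{SU}.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{G\"odel's System T}

Send the base type of System T to $\Nat$, and send its zero, successor and recursor to the term formers of Section \ref{sec:nat}. This translation commutes with substitution, and each term former uses each of its arguments. Every reduction step of System T, in any context and on any open term, is therefore matched by a non-empty $\beta\eta$-reduction in System F. Distinct numerals remain distinct, since iterating the Church successor recovers the corresponding Church numerals.

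\subsection{Lists, trees and ordinals}

Section \ref{sec:sig} applies to lists over an arbitrary type, with
\[
\mathsf{tail}(\mathsf{cons}(a,l))\red l,
\]
and to binary trees, with
\[
\mathsf{left}(\mathsf{node}(t,u))\red t,\qquad\mathsf{right}(\mathsf{node}(t,u))\red u.
\]
Positions may mention types that have already been implemented. We thus obtain Brouwer ordinals, with a constructor $\mathsf{lim}:(\Nat\to\alpha)\to\alpha$ and a destructor that sends $\mathsf{lim}(f)$ to $f$. In \cite{Galal}, a pseudo-initial algebra is inverted only up to a $2$-cell. In these examples, the destructors undo the constructors by reduction, even on variables.

\subsection{Streams}

On the type $\Nat\to A$, define
\begin{align*}
\mathsf{hd}(w)&=w\;\zero,\qquad\mathsf{tl}(w)=\lambda n.\;w\;\suc(n),\\
\mathsf{cons}(a,w)&=\lambda n.\;\rec_A(a,\ \lambda p\,r.\,w\,p,\ n),\\
\mathsf{unfold}(o,t,x)&=\lambda n.\;\iter_{X\to A}(o,\ \lambda r\,x'.\,r\,(t\,x'),\ n)\;x,
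\end{align*}
where $o:X\to A$, $t:X\to X$ and $x:X$. By Section \ref{sec:nat}, the head and tail of $\mathsf{unfold}(o,t,x)$ reduce to $o\,x$ and $\mathsf{unfold}(o,t,t\,x)$. The head and tail of $\mathsf{cons}(a,w)$ reduce to $a$ and $w$. System F therefore has a type of streams with both coiteration and an exact constructor.

\section*{Conclusion}

We have shown that the recursor of System T, and the recursors of all strictly positive signatures, are definable in pure System F under $\beta\eta$-reduction. Passing the change of carrier as data lets a predecessor evaluate a numeral at the original carrier, which the standard encoding cannot do. For natural numbers the result is sharp in two respects: it fails with one quantifier and it fails without $\eta$.

We have not settled the $\beta\eta$-definability of recursors for arbitrary positive types, such as $\mu\alpha.(\alpha\to R)\to R$. Our destructors evaluate their argument again for each carrier and locate a component by its position. A component that occurs only as the argument of an unknown function has no such position, so that case needs another idea.

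\onecolumn
\appendix

\subsection{Proofs of Section \ref{sec:unif}}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
Both parts are by induction on $G$, for all $t$. There is nothing to prove if $\gamma$ is not free in $G$. If $G=\gamma$, the claims are $\id\,t\red t$ and $j(i\,t)\red t$.

For the first part, the induction hypothesis reduces $\tr G{\id,\id}(t)$ to $\lambda v.\,t\,v$ if $G$ is an arrow, and to $\Lambda Z.\,t\,Z$ if $G$ is a quantified type. One $\eta$-step gives $t$.

For the second part, let $G=G_1\to G_2$. Then
\begin{align*}
\tr G{j,i}(\tr G{i,j}(t))
&=\lambda v.\,\tr{G_2}{j,i}\Bigl(\bigl(\lambda v'.\,\tr{G_2}{i,j}(t\;\tr{G_1}{j,i}(v'))\bigr)\;\tr{G_1}{i,j}(v)\Bigr)\\
&\to_\beta\lambda v.\,\tr{G_2}{j,i}\Bigl(\tr{G_2}{i,j}\bigl(t\;\tr{G_1}{j,i}(\tr{G_1}{i,j}(v))\bigr)\Bigr)
\ \red\ \lambda v.\,t\,v\ \to_\eta\ t,
\end{align*}
by the induction hypothesis for $G_1$ and $G_2$. If $G=\forall Z.G_1$, then
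\[
\tr G{j,i}(\tr G{i,j}(t))\ \to_\beta\ \Lambda Z.\,\tr{G_1}{j,i}\bigl(\tr{G_1}{i,j}(t\,Z)\bigr)\ \red\ \Lambda Z.\,t\,Z\ \to_\eta\ t.\qedhere
\]
\end{proof}

\subsection{Proofs of Section \ref{sec:lower}}

\begin{proof}[Proof of Lemma \ref{lem:simple}]
Substituting $W$ for $x$ sends a $\beta$-step to a $\beta$-step and an $(x,W)$-step to an identity. An $(x,W)$-step also decreases the number of occurrences of $x$. The combined reduction therefore terminates, by strong normalization of System F.

Consider a term that is normal for both kinds of step and whose only free type variable is $Y$. Assume that its type, and the types of its free variables other than $x$, have no quantifier. We show by induction that it is obtained from a simply typed term by substituting $x\,Y$ for $u$. It is not a type abstraction. If it is a $\lambda$-abstraction, its body satisfies the same assumptions. Otherwise it is a variable applied to a list of arguments. If the head is not $x$, the arguments are terms whose types have no quantifier. If the head is $x$, there is a first argument, since the type of the whole term has no quantifier. This argument is a type variable by normality, so it is $Y$. The remaining arguments are terms whose types are subterms of $\sigma(Y)$. In both cases the induction hypothesis applies to the term arguments.
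\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:irrelevant}]
A type that is not a variable remains so under substitution. The hypothesis on $x'$ is therefore preserved by $\beta$-reduction, and it holds for the $\beta$-normal form $Q$ of $M$. The term $Q[x/x']$ is $\beta$-normal and $\beta\eta$-equal to the normal form $E$. By confluence it reduces to $E$, and it does so by $\eta$-steps only, since these preserve $\beta$-normality.

An $\eta$-step removes only an argument that is a variable. It cannot remove a subterm $x\,T$ in which $T$ is not a variable. As $E$ has no such subterm, $x'$ does not occur in $Q$. Hence $M\eqb Q=Q[x/x']\eqe E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sound}]
We omit the superscript $b$. The first claim follows by induction on $A$. The sets $E_\rho(A)$ are closed under $\eqb$, and they contain no term $x\,u_1\cdots u_k$ with $k\geq1$.

Both $d_\rho(A)$ and $\sem A_\rho$ depend only on the values of $\rho$ at the free variables of $A$. For a type $U$, let $\rho'=\rho[X\mapsto(\sem U_\rho,d_\rho(U))]$. The definition of $d$ as a maximum over occurrences gives $d_\rho(A[U/X])=d_{\rho'}(A)$, and so $E_\rho(A[U/X])=E_{\rho'}(A)$. An induction on $A$ then gives
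\[
\sem{A[U/X]}_\rho=\sem A_{\rho'}.
\]

We prove the second claim by induction on the typing derivation, for all $\rho$ and $\theta$. Variables and term applications are immediate, and type applications follow from the last equation.

Let $M=\lambda z.M'$ have type $A_1\to A_2$ and let $u\in\sem{A_1}_\rho$. Then $(|M|\theta)\,u\eqb|M'|\theta[z\mapsto u]$, which lies in $\sem{A_2}_\rho$ by the induction hypothesis. Let $M=\Lambda X.M'$ have type $\forall X.A_1$ and let $c$ be a candidate. Since $X$ is not free in $\Gamma$, the substitution $\theta$ satisfies the hypothesis for $\rho[X\mapsto c]$. So $(|M|\theta)\,\id\eqb|M'|\theta$ lies in $\sem{A_1}_{\rho[X\mapsto c]}$. In both cases $|M|\theta$ is an abstraction. It is therefore not $\beta$-equal to $x$, and it is not removed by $E_\rho(A)$.
\end{proof}

\end{document}
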